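\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\de}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\vfi}{\varphi}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\bS}{\overline\Sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\title[Weakly repulsive Schr\"odinger systems]
{Symmetry and uniqueness for weakly repulsive coupled nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

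\begin{document}

\begin{abstract}
Two cubic Schr\"odinger equations with repulsive coupling form a noncooperative system, to which the
method of moving planes does not apply. We prove that in dimensions two and three, if the frequencies
are equal and the repulsion is weak, there is nevertheless only one positive solution vanishing at
infinity, up to translations, and that it is radial. Nothing is assumed on the energy, the number of
peaks or the symmetries of the solution. Uniqueness fails on the line, and whenever the frequencies
differ. We apply the result to concentrating solutions of the system with potentials.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves in binary Bose--Einstein condensates and in birefringent Kerr media are described by
two coupled cubic Schr\"odinger equations. After the work of T.C.~Lin \& J.~Wei \cite{LW2} on constant
coefficients, A.~Pomponio \cite{P} considered the problem
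\begin{equation}\label{Pe}\tag{${\mathcal P}_\eps$}
\left\{
\begin{array}{ll}
-\eps^2 \Delta u + J_1(x) u = J_2(x) u^3 +\beta u v^2 & \text{in } \Omega,\\
-\eps^2 \Delta v + K_1(x) v = K_2(x) v^3 +\beta u^2 v & \text{in } \Omega,\\
u,v>0 \text{ in }\Omega,\qquad u=v=0 & \text{on } \de\Omega,
\end{array}
\right.
\end{equation}
with $\Omega\subset\R^3$, in the repulsive case $\beta<0$. He looked for solutions whose components
peak at points $Q_\eps$ and $Q'_\eps$ which have the same limit, while $|Q_\eps-Q'_\eps|/\eps\to\infty$.

To know in which ways the solutions of \eqref{Pe} can concentrate, one has to know the solutions of the
limit problem
\begin{equation}\label{P}\tag{${\mathcal P}$}
\left\{
\begin{array}{ll}
-\Delta u + \lambda_1 u = \mu_1 u^3 +\beta u v^2 & \text{in } \RN,\\
-\Delta v + \lambda_2 v = \mu_2 v^3 +\beta u^2 v & \text{in } \RN,\\
u,v>0,\qquad u(x),v(x)\to0 & \text{as } |x|\to\infty,
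\end{array}
\right.
\end{equation}
where $N\le3$ and $\lambda_i,\mu_i>0$. For a single equation this is classical. By B.~Gidas, W.M.~Ni \&
L.~Nirenberg \cite{GNN} and M.K.~Kwong \cite{K}, all the solutions of
\begin{equation}\label{eq:W}
-\Delta w+w=w^3,\quad w>0\quad\text{in }\RN,\qquad w(x)\to0\quad\text{as }|x|\to\infty,
\end{equation}
are translates of one radial function $W$.

If $\lambda_1=\lambda_2=\lambda$ and $-\sqrt{\mu_1\mu_2}<\beta<\min\{\mu_1,\mu_2\}$, then \eqref{P} has
the \emph{synchronized} solution
\begin{equation}\label{eq:sync}
(\kappa_1,\kappa_2)\,\sqrt\lambda\,W(\sqrt\lambda\,x),\qquad
\kappa_1^2=\frac{\mu_2-\beta}{\mu_1\mu_2-\beta^2},\quad
\kappa_2^2=\frac{\mu_1-\beta}{\mu_1\mu_2-\beta^2}.
\end{equation}
In the attractive case $\beta>0$ the system is cooperative, and J.~Busca \& B.~Sirakov \cite{BS} proved
by moving planes that every solution is radial. B.~Sirakov \cite{S} conjectured that \eqref{eq:sync} is
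then the only one. After partial results (see \cite{I,WY}), the conjecture has recently been proved by
H.G.~Chen, Y.~Liu, J.~Wei \& W.~Yang \cite{CLWY}.

For $\beta<0$ moving planes are not available, and the known results go in the opposite direction.
There is no ground state \cite{LW1}. T.C.~Lin \& J.~Wei \cite{LW3} constructed nonradial solutions for
small $|\beta|$ and suitable different frequencies. For $\lambda_i=\mu_i=1$, $\beta\le-1$ and $N=2,3$,
J.~Wei \& T.~Weth \cite{WW} found infinitely many nonradial solutions; see also \cite{EFPV} for a recent
construction with strong repulsion. T.~Bartsch, E.N.~Dancer \& Z.Q.~Wang \cite{BDW} found branches
bifurcating from the synchronized one. As far as we know, neither uniqueness nor radial symmetry of
all the solutions of \eqref{P} has been proved for any negative $\beta$.

We prove the following.

\begin{theorem}\label{th1}
There is a universal constant $\delta\in(0,1/2]$ with the following property. Let $N\in\{2,3\}$,
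$\lambda_1=\lambda_2$ and
\[
-\delta\min\{\mu_1,\mu_2\}<\beta<0 .
\]
Then every solution of \eqref{P} is a translate of \eqref{eq:sync}. In particular $u$ and $v$ are
proportional, and radially decreasing about the same point.
\end{theorem}

\begin{remark}\rm
Theorem \ref{th1} does not follow by perturbation from $\beta=0$. The solutions are uniformly bounded
\cite{DWW}, but there is no a priori bound on their energy or on the number of their peaks. Their local
limits as $\beta\to0$ are only known to be bounded solutions of $-\Delta w+w=w^3$, and these form a large
and unclassified family (see \cite{D,M}). By \cite{BDW,WW} some restriction on the size of $\beta$ is
necessary. Our proof is by contradiction and gives no numerical value for $\delta$.
\end{remark}

The other two assumptions cannot be removed either.

\begin{theorem}\label{th2}
Let $N\le3$ and fix $\lambda_i,\mu_i>0$. Problem \eqref{P} has a unique solution, up to translations, for
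all $\beta<0$ close enough to $0$ if and only if $N\ge2$ and $\lambda_1=\lambda_2$. In all the other
cases it has at least two solutions for every such $\beta$.
\end{theorem}

The second solution in Theorem \ref{th2} has a peak of one component between two peaks of the other.
It is of the kind introduced in \cite{LW3}, and we include its short construction for completeness.

Let us return to \eqref{Pe}. As in \cite{P}, we assume:
\begin{itemize}
\item[{\bf (JK)}] for $i=1,2$, the potentials $J_i,K_i\in C^1(\Omega)$ are bounded, have bounded gradients
and have positive infimum.
\end{itemize}
When $J_1=K_1$, we set
\[
\Gamma_\beta=J_1^{1/2}\,\frac{J_2+K_2-2\beta}{J_2K_2-\beta^2}.
\]
For $\beta=0$ this is the auxiliary function $\Gamma$ of \cite{P}.

\begin{corollary}\label{cor}
Suppose {\bf (JK)}, $J_1=K_1$ and $-\delta\inf_\Omega\min\{J_2,K_2\}<\beta<0$. For a sequence
$\eps\to0$, let $(u_\eps,v_\eps)$ solve \eqref{Pe}, with
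\[
\int_\Omega\eps^2\big(|\n u_\eps|^2+|\n v_\eps|^2\big)+u_\eps^2+v_\eps^2=O(\eps^3).
\]
Let $Q_\eps$ and $Q'_\eps$ be local maximum points of $u_\eps$ and $v_\eps$, both tending to
$Q_0\in\Omega$. Then, up to a subsequence, $|Q_\eps-Q'_\eps|/\eps$ tends either to $\infty$ or to $0$.
In the second case $(u_\eps,v_\eps)(Q_\eps+\eps\,\cdot)$ converges locally to \eqref{eq:sync}, with the
coefficients frozen at $Q_0$. If, in that case, $\sup_{|x-Q_\eps|\ge R\eps}(u_\eps+v_\eps)\to0$ as
$R\to\infty$, uniformly in $\eps$, then $\n\Gamma_\beta(Q_0)=0$.
\end{corollary}

Let us describe the proof of Theorem \ref{th1}. Suppose first that a solution consists of distant peaks.
Two peaks of the same component at distance $\rho$ attract each other with a force of order $W(\rho)$.
If $N\ge2$, two peaks of different components at distance $d$ repel each other with a force of order at
most $|\beta|W(2d)$. So repulsion matters only if $d$ is less than half the distance from each of the
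two peaks to the other peaks of its own component. Such pairs are disjoint. We regard each of them as a
rigid body, and we dilate the configuration of the midpoints. This motion increases all the distances
between peaks of the same component, and the relevant repulsive forces do no work. Hence there is no
equilibrium, unless each component has just one peak.

Where the solution is not made of peaks, the rigid bodies are the chords of its superlevel sets. Moving
chords according to their midpoints is the idea of the continuous Steiner symmetrization of F.~Brock
\cite{Br}, and the sign of the interaction of two chords was exploited by J.A.~Carrillo, S.~Hittmeir,
B.~Volzone \& Y.~Yao \cite{CHVY}. The use of chords in a virial identity was also suggested by what we
know of the recent proof of the Lane--Emden conjecture \cite{O}. No result of these three papers is
needed. Very long chords will be dilated instead of translated.

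Section 2 contains the uniform estimates. In Section 3 we define the motion and bound its virial from
above. In Section 4 we bound the virial from below. The results are proved in Section 5.

\

\begin{center}{\bf Notation}\end{center}
\begin{itemize}
\item $E(r)=(1+r)^{-(N-1)/2}e^{-r}$ and $\vfi(r)=rE(r)$. For $x\in\RN$ we write $E(x)=E(|x|)$.
\item $G$ is the fundamental solution of $-\Delta+1$, $Gf=G*f$, and $H(x)=(1+|x|^{-1})G(x)$.
\item $e_1,\dots,e_N$ is the canonical basis. Integrals without a domain are over $\RN$.
\item Until the end of the proof of Theorem \ref{th1} we have $N\in\{2,3\}$, and $C,c$ are positive
constants depending only on $N$.
\end{itemize}

\section{Some preliminary estimates}

Let $\lambda_1=\lambda_2$. After a scaling, \eqref{P} becomes
\begin{equation}\label{eq:sys}
-\Delta u+u=u^3-b_1uv^2,\qquad -\Delta v+v=v^3-b_2u^2v,
\end{equation}
where $b_1=|\beta|/\mu_2$ and $b_2=|\beta|/\mu_1$. We suppose $b:=\max\{b_1,b_2\}\le1/2$. From now on
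$(u,v)$ is a positive solution of \eqref{eq:sys} vanishing at infinity.

We recall (see \cite{GNN,K,AM}) that $W'(r)<0$ for $r>0$, that $cE\le W\le CE$, that $W'/W\to-1$ at
infinity, and that the kernel of $-\Delta+1-3W^2$ in $H^1(\RN)$ is spanned by $\de_1W,\dots,\de_NW$. The
kernel $G$ is radial and strictly decreasing, $\int G=1$, $|\n G|\le CH$ and $H\in L^1$. For $|x|\ge1$
the functions $G$, $|\n G|$, $H$ are comparable with $E$. Moreover
\begin{equation}\label{eq:E}
E(r)E(r')\le E(r+r'),\qquad (H+E)*e^{-2|\cdot|}\le CE .
\end{equation}
The first inequality is immediate. It gives $E(x-y)\le E(x)/E(y)$, and hence the second. On $[1,\infty)$
the function $\vfi$ is decreasing and $\vfi(r)\ge e^{-r}/2$.

The first lemma goes back to \cite{DWW}.

\begin{lemma}\label{le:bound}
We have $u+v\le C$, $|\n u|\le Cu$ and $|\n v|\le Cv$.
\end{lemma}

\begin{proof}
Since $u^3+v^3\ge uv(u+v)$, the sum $S=u+v$ satisfies $-\Delta S+S\ge S^3/8$. If $\max S\to\infty$ along
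a sequence of solutions, a blow-up at the maximum points gives a nontrivial nonnegative solution of
$-\Delta S\ge S^3/8$ in $\RN$. For $N\le3$ there is none \cite[Theorem 8.4]{QS}. So $S\le C$ and
$|\Delta u|\le Cu$, $|\Delta v|\le Cv$. The Harnack inequality and the interior gradient estimate
complete the proof.
\end{proof}

Fix $R_0\ge1$ larger than the diameter of $\{W\ge1/2\}$. Let $X=\{x_i\}$ be a maximal subset of
$\{u\ge1/2\}$ whose points have mutual distances at least $R_0$. It is finite, and it is not empty
because $\max u\ge1$. We set
\[
\rho_{ij}=|x_i-x_j|,\qquad \rho_i=\min_{j\ne i}\rho_{ij},\qquad E_i=E(\cdot-x_i),\qquad
\A_u=\sum_{i\ne j}\vfi(\rho_{ij}).
\]
If $X$ is a single point, then $\rho_i=\infty$ and $\A_u=0$. In all cases
\begin{equation}\label{eq:A}
\sum_ie^{-\rho_i}\le2\sum_i\vfi(\rho_i)\le2\A_u .
\end{equation}
Let $d_X=\dist(\cdot,X)$ and let $\V_i=\{x:|x-x_i|=d_X(x)\}$ be the Voronoi cells. The corresponding
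objects for $v$ are $Y=\{y_l\}$, $\rho'_l$, $E'_l$, $\A_v$ and $d_Y$. We put $d_{il}=|x_i-y_l|$. Our main
task is to show that $\A_u=\A_v=0$ when $b$ is small.

Since $X$ is $1$-separated, $\sum_ie^{-\theta|x-x_i|}$ is bounded for each $\theta>0$, uniformly in $x$
and $X$. We use this repeatedly. For instance,
\begin{equation}\label{eq:sum}
\sum_i(1+|x-x_i|)E_i(x)\le Ce^{-0.9\,d_X(x)}.
\end{equation}

\begin{lemma}\label{le:decay}
We have $u\le C\sum_iE_i\le Ce^{-0.9\,d_X}$, and similarly for $v$.
\end{lemma}

\begin{proof}
By the maximality of $X$, $-\Delta u+\frac34u\le C\,1_{\{d_X\le R_0\}}$. Since $\sqrt3/2>0.8$, we get
$u\le Ce^{-0.8\,d_X}$. Hence $u^3\le C\sum_ie^{-2|x-x_i|}$. Now use $u\le Gu^3$, \eqref{eq:E} and
\eqref{eq:sum}.
\end{proof}

Let $L\ge1$ be a parameter. We say that $x_i$ and $y_l$ are \emph{partners}, and write $i\sim l$, if
\[
\min\{\rho_i,\rho'_l\}\ge L\qquad\text{and}\qquad d_{il}<\tfrac12\min\{\rho_i,\rho'_l\}.
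\]
In this case $y_l$ is the only point of $Y$ nearest to $x_i$, and conversely. So each point has at most
one partner. If $i\sim l$ we set $z_i=z'_l=(x_i+y_l)/2$. For points without a partner we set $z_i=x_i$
and $z'_l=y_l$. Then $|z_i-x_i|$ and $|z_l'-y_l|$ are at most $d_{il}/2$ for all $i,l$, and
\begin{equation}\label{eq:z}
|z_i-x_i|\le\rho_i/4,\qquad|z_i-z_j|\le2\rho_{ij},\qquad|z_i-z'_l|\le2d_{il}.
\end{equation}

The next lemma bounds all the interactions between $u$ and $v$, except those between partners. It is
here that we need $N\ge2$ and equal frequencies.

\begin{lemma}\label{le:UV}
We have
\begin{gather}
\sum_{i\ne j}\int\big(|x-x_i|+|x-x_j|\big)E_iE_j\,e^{-d_Y}\le C(\A_u+\A_v),\label{eq:K1}\\
\sum_{i\not\sim l}d_{il}\int E_i^2(E'_l)^2\le Ce^L(\A_u+\A_v).\label{eq:K2}
\end{gather}
Estimate \eqref{eq:K1} also holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
\textsc{Proof of \eqref{eq:K1}.} Put $t_{ij}(x)=|x-x_i|+|x-x_j|\ge\rho_{ij}$. By \eqref{eq:E},
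\[
t_{ij}E_iE_j\le\vfi(t_{ij})\le C\vfi(\rho_{ij})\,e^{-(t_{ij}-\rho_{ij})/4}.
\]
Since $e^{-d_Y}\le\sum_le^{-|x-y_l|}$ and $t_{ij}$ is $2$-Lipschitz, it suffices to bound
\[
\sum_{i\ne j}\sum_l\vfi(\rho_{ij})\,e^{-(t_{ij}(y_l)-\rho_{ij})/4}.
\]
For fixed $i,j$, the points $y_l$ with $\rho'_l\ge\rho_{ij}/2$ are $\rho_{ij}/2$-separated, and
$t_{ij}(y_l)-\rho_{ij}\ge2(|y_l-x_i|-\rho_{ij})_+$. So they contribute at most $C\vfi(\rho_{ij})$. If
$\rho'_l<\rho_{ij}/2$, the term is at most
\[
Ce^{-0.6\rho_{ij}}e^{-t_{ij}(y_l)/4}\le Ce^{-\rho'_l}e^{-d_{il}/4}e^{-d_{jl}/4}.
\]
Summing first in $i,j$ and then in $l$ gives at most $C\A_v$, by \eqref{eq:A}.

\smallskip\noindent
\textsc{Proof of \eqref{eq:K2}.} We first show that
\begin{equation}\label{eq:E2}
\int E(x)^2E(x-de_1)^2\,dx\le CE(2d).
\end{equation}
We may assume $d\ge1$ and, by symmetry, integrate only where $|x|\le|x-de_1|$. There $|x-de_1|\ge d/2$.
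The part $|x|\ge d$ is $O(e^{-3d})$. For $r=|x|\le d$ we use $|x|+|x-de_1|\ge d+r-x\cdot e_1$. The mean
of $e^{-2(r-x\cdot e_1)}$ on the sphere $|x|=r$ is at most $C(1+r)^{-(N-1)/2}$. So this part is at most
\[
Cd^{1-N}e^{-2d}\int_0^d(1+r)^{-(N-1)/2}\,dr\le Cd^{\frac32-N}e^{-2d}.
\]
Since $N\ge2$, \eqref{eq:E2} follows.

It remains to sum $\vfi(2d_{il})$ over $i\not\sim l$. Up to exchanging $X$ and $Y$, either $\rho_i<L$ or
$\rho_i\le2d_{il}$. The pairs with $\rho_i<L$ contribute at most $C\#\{i:\rho_i<L\}\le Ce^L\A_u$. Let now
$\rho_i\le2d_{il}$. If $\rho'_l\le d_{il}$, then $\vfi(2d_{il})\le Ce^{-\rho'_l}e^{-d_{il}/2}$, and these
pairs contribute at most $C\A_v$. Finally, for fixed $i$, two points $y_l,y_h$ with $\rho'_l>d_{il}$ and
$\rho'_h>d_{ih}$ satisfy $|y_l-y_h|>\max\{d_{il},d_{ih}\}$. They are therefore seen from $x_i$ at an
angle larger than $\pi/3$. So there are at most $C$ such points, and each contributes at most
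$\vfi(\rho_i)$.
\end{proof}

We also need the fact that parallel segments attract each other (cf.~\cite{CHVY}).

\begin{lemma}\label{le:seg}
Let $I,I'$ be bounded segments on two different lines parallel to $e_k$, and let $\zeta,\zeta'$ be the
$k$-th coordinates of their midpoints. Then
\[
\Lambda_k(I,I'):=-\frac{\zeta-\zeta'}{|I|\,|I'|}\int_I\int_{I'}\de_kG(x-x')\ge0,
\]
with equality only if $\zeta=\zeta'$. The same holds if one or both segments reduce to a point, the
mean being replaced by the value at that point.
\end{lemma}

\begin{proof}
If $\gamma$ is even and strictly decreasing on $(0,\infty)$, so is $\gamma*1_{(-r,r)}$, because its
derivative at $t>0$ is $\gamma(t+r)-\gamma(t-r)<0$. Apply this at most twice, starting from the
restriction of $G$ to a line parallel to $e_k$.
\end{proof}

\section{A virial identity}

We work on the subgraph of $u$,
\[
\Sigma=\{\xi=(x,s):0<s<u(x)\},\qquad d\nu=3s^2\,ds\,dx .
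\]
For $A\subset\Sigma$ let $f_A(x)=\int_0^\infty1_A(x,s)\,3s^2\,ds$, so that $f_\Sigma=u^3$. The
\emph{$k$-chord} $I_k(\xi)$ of $\xi=(x,s)$ is the largest open segment through $x$, parallel to $e_k$, on
which $u>s$. It is bounded, and $u=s$ at both its ends. Let $\zeta_k(\xi)$ be the $k$-th coordinate of its
midpoint. We identify $I_k(\xi)$ with the subset $I_k(\xi)\times\{s\}$ of $\Sigma$.

Let $L_0$ be a large constant, to be fixed in Lemma \ref{le:caps}, and let $L\ge L_0$. An index $i$ is
\emph{crowded} if $\rho_i<L_0$, and \emph{isolated} otherwise. An isolated index is \emph{remote} if
$\rho_i\ge L$. For isolated $i$ let
\[
B_i=\{|x-x_i|<\rho_i/2\}\subset\V_i,\qquad\sigma_i=e^{-0.4\rho_i}.
\]
If $L_0$ is large, then $\sigma_i\le1/4$ and, by Lemma \ref{le:decay}, $u<\sigma_i$ on $\de B_i$. We
define the \emph{caps} and the \emph{base} by
\[
\Sigma_i=\{(x,s)\in\Sigma:x\in B_i,\ s\ge\sigma_i\},\qquad
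\bS=\Sigma\setminus\bigcup_{i\text{ isolated}}\Sigma_i .
\]
Each of these sets is a union of $k$-chords, for every $k$. The base is the subgraph of the function
$\bar u$ which equals $\min\{u,\sigma_i\}$ in $B_i$ and $u$ elsewhere. If $X$ is a single point, then
$\Sigma_i=\Sigma$ and $\bS=\emptyset$.

We define a velocity $m=(m_1,\dots,m_N)\colon\Sigma\to\RN$. Let $\Sigma^*$ be the union of the remote
caps, and put
\[
D_k=\{\xi\in\bS:|I_k(\xi)|>L^2\},\qquad A_k=\Sigma\setminus(\Sigma^*\cup D_k),
\]
\begin{equation}\label{eq:m}
m_k(\xi)=\begin{cases}
z_i\cdot e_k&\text{if $\xi\in\Sigma_i$ and $i$ is remote},\\
\zeta_k(\xi)&\text{if }\xi\in A_k,\\
x\cdot e_k&\text{if }\xi\in D_k .
\end{cases}
\end{equation}
Outside $\Sigma^*$ we have $|m-x|\le NL^2$. Writing $\xi'=(x',s')$ and $m'=m(\xi')$, we set
\[
\T_k(A,A')=-\frac12\int_A\int_{A'}(m_k-m'_k)\,\de_kG(x-x')\,d\nu\,d\nu',\qquad\T=\sum_k\T_k .
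\]
These integrals converge absolutely and are symmetric in $A,A'$. By Lemma \ref{le:seg}, applied with
the elements of $D_k$ regarded as points,
\begin{equation}\label{eq:pos}
\T_k(A,A')\ge0\quad\text{if $A,A'\subset A_k\cup D_k$ are unions of $k$-chords}.
\end{equation}
The \emph{virial} of $u$ is
\begin{equation}\label{eq:D}
\D_u:=\T(\Sigma,\Sigma)+\int_\Sigma m\cdot\n u\,d\nu=\T(\Sigma,\Sigma)-\sum_k\int_{D_k}(u-s)\,d\nu .
\end{equation}
The second equality follows by integrating by parts on each chord, since $u-s$ vanishes at its ends.
We define $\D_v$ in the same way, with the same $L$ and with the points $z'_l$. If $X$ is a single
point, then $m$ is constant and $\D_u=0$.

\begin{lemma}\label{le:caps}
If $L_0$ is large enough, then $\T(\Sigma_i,\Sigma_j)\ge c\,\vfi(\rho_{ij})$ for all isolated $i\ne j$ and
all $L\ge L_0$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $L_0$. Let $\omega(s)=1+|\log s|$. If $\xi\in\Sigma_i$,
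Lemma \ref{le:decay} shows that the chords of $\xi$ lie within distance $C\omega(s)$ of $x_i$. By
\eqref{eq:z} and \eqref{eq:m}, $|m-x|\le\rho_i/4+C\omega(s)$. So, for $\xi\in\Sigma_i$ and
$\xi'\in\Sigma_j$,
\[
(m-m')\cdot\frac{x-x'}{|x-x'|}\ge|x-x'|-|m-x|-|m'-x'|\ge\frac{\rho_{ij}}2-C\omega(s)-C\omega(s').
\]
We multiply by $|\n G(x-x')|$ and integrate. By Lemma \ref{le:bound}, $u\ge3/8$ on balls of fixed radius
around $x_i$ and $x_j$, so the first term gives at least $c\rho_{ij}E(\rho_{ij})$. In $B_i$ we have
\[
\int_0^{u(x)}\omega(s)\,3s^2\,ds\le Cu(x)^{5/2}\le Ce^{-2|x-x_i|},
\]
and similarly in $B_j$. By \eqref{eq:E}, the other terms are $O(E(\rho_{ij}))$. Since $\rho_{ij}\ge L_0$,
the claim follows.
\end{proof}

From now on $L_0$ is fixed. By Lemma \ref{le:decay}, for every $i$ we have
$\bar u\le C\min\{e^{-0.4\rho_i},e^{-0.9|x-x_i|}\}$ in $\V_i$. If $X$ has more than one point, this and
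\eqref{eq:A} give
\begin{equation}\label{eq:base}
\int_{\V_i}\big(\rho_i+|x-x_i|\big)\,\bar u^3\le Ce^{-1.1\rho_i},\qquad\nu(\bS)=\int\bar u^3\le C\A_u .
\end{equation}

\begin{theorem}\label{th:upper}
For every $L\ge L_0$,
\[
\frac{\D_u}{b_1}+\frac{\D_v}{b_2}\le CL^2e^L(\A_u+\A_v).
\]
\end{theorem}

\begin{proof}
Let $f=u^3$, $q=b_1v^2$ and $F(x)=\int_0^{u(x)}m(x,s)\,3s^2\,ds$. The field $F$ is bounded and decays
exponentially. Let $G_u(y,x)$ be the Green function of $-\Delta+1+q$. Then $0<G_u(y,x)\le G(y-x)$, and
$|\n_yG_u(y,x)|\le CH(y-x)$ by the interior gradient estimate. We have $u=G_uf$, and we set $\Phi=G_uF$.
Let $G_v$, $\tilde F$ and $\Psi=G_v\tilde F$ be the corresponding objects for $v$.

Since $-\Delta+1$ is symmetric and commutes with derivatives,
\[
\int(F\cdot\n u+f\dv\Phi)=\int q\dv(u\Phi).
\]
Moreover $u=Gf-G(qu)$, $\Phi=GF-G(q\Phi)$ and $\T(\Sigma,\Sigma)=-\int F\cdot\n Gf=\int f\dv GF$. Hence
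\[
\int(F\cdot\n u-f\dv\Phi)=-2\T(\Sigma,\Sigma)+\int q\,(u\dv GF-\Phi\cdot\n Gf).
\]
Adding the two identities, we obtain
\[
\frac{2\D_u}{b_1}=\int v^2(u\dv GF-\Phi\cdot\n Gu^3)+\int v^2\dv(u\Phi).
\]
We add the same formula for $v$, and use $\int u^2\dv(v\Psi)=-2\int uv\,\Psi\cdot\n u$. The result is
\begin{equation}\label{eq:virial}
\begin{aligned}
\frac{2\D_u}{b_1}+\frac{2\D_v}{b_2}
={}&\int v^2(u\dv GF-\Phi\cdot\n Gu^3)+\int v^2(u\dv\Phi-\Phi\cdot\n u)\\
&+\int u^2(v\dv G\tilde F-\Psi\cdot\n Gv^3)+2\int v\,\n u\cdot(v\Phi-u\Psi).
\end{aligned}
\end{equation}

Only differences of velocities appear on the right. For instance, at a point $y$,
\[
u\dv\Phi-\Phi\cdot\n u=\int_\Sigma\int_\Sigma(m-m')\cdot\n_yG_u(y,x)\,G_u(y,x')\,d\nu\,d\nu'.
\]
In the same way, each of the four brackets in \eqref{eq:virial} is bounded by
\[
C\iint|m-m'|\,H(y-x)H(y-x')\,d\nu\,d\nu'.
\]
Here $\xi$ and $\xi'$ both run over the subgraph of $u$ in the first two terms, and over that of $v$ in the
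third. In the last term $\xi$ runs over the subgraph of $u$ and $\xi'$ over that of $v$.

Put $z(\xi)=z_i$ if $x\in\V_i$, and similarly on the subgraph of $v$. We use
\[
|m-m'|\le|m-z(\xi)|+|m'-z(\xi')|+|z(\xi)-z(\xi')| .
\]
Since $H\in L^1$ and $u,v,\n u$ are bounded, the first two summands contribute at most
$C\int_\Sigma|m-z|\,d\nu$, plus the same quantity for $v$. A non-remote cell contributes at most $CL^2$
to this integral, and there are at most $2e^L\A_u$ such cells. In a remote cell the cap contributes
nothing, and the base contributes at most $CL^2e^{-\rho_i}$ by \eqref{eq:base}. So the total is at most
$CL^2e^L(\A_u+\A_v)$.

For the third summand we use $H*(u^31_{\V_i})\le CE_i$, which follows from Lemma \ref{le:decay} and
\eqref{eq:E}. By \eqref{eq:z}, its contribution to the first two terms of \eqref{eq:virial} is at most
$C\sum_{i\ne j}\rho_{ij}\int v^2E_iE_j$, which is controlled by \eqref{eq:K1}. The third term is
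symmetric. Partners have $z_i=z'_l$, and $|\n u|\le Cu$, so the contribution to the last term is at most
\[
C\sum_{i\not\sim l}d_{il}\int uv\,E_iE'_l\le C\sum_{i\not\sim l}\sum_{j,h}d_{il}\int E_iE_jE'_lE'_h .
\]
The terms with $j=i$ and $h=l$ are those of \eqref{eq:K2}. Since $d_{il}\le|x-x_i|+|x-y_l|$, estimate
\eqref{eq:sum} for $Y$ gives $\sum_{l,h}d_{il}E'_lE'_h\le C(1+|x-x_i|)e^{-d_Y}$. So the terms with
$j\ne i$ are controlled by \eqref{eq:K1}. Those with $h\ne l$ are symmetric.
\end{proof}

\section{Positivity of the virial}

In this section we show that, as $b\to0$, the virial of each component dominates its total attraction.

\begin{theorem}\label{th:lower}
Let $(u_n,v_n)$ be solutions of \eqref{eq:sys} with $b=b^{(n)}\to0$. After passing to a subsequence, there
are $\gamma>0$ and $L_n\to\infty$ such that $b^{(n)}L_n^2e^{L_n}\to0$ and, with $L=L_n$,
\[
\D_{u_n}\ge\gamma\A_{u_n},\qquad\D_{v_n}\ge\gamma\A_{v_n}\qquad\text{for all large }n .
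\]
\end{theorem}

\begin{proof}
\textsc{Step 1: choice of $L_n$.} The base $\bS$ does not depend on $L$. Let $\tau_n(R)$ be the sum of
\[
\frac1{\A_{u_n}}\sum_k\nu\big(\{\xi\in\bS:|I_k(\xi)|>R\}\big)
\]
and of the same quantity for $v_n$, where $0/0=0$. By \eqref{eq:base}, the nonincreasing functions
$\tau_n$ are uniformly bounded. Along a subsequence, $\tau_n(R)\to\tau(R)$ for every integer $R$. Let
$\tau_\infty=\lim_{R\to\infty}\tau(R)$. We take integers $L_n\to\infty$ so slowly that
$\tau_n(L_n^2)\to\tau_\infty$ and $b^{(n)}L_n^2e^{L_n}\to0$. Then
\begin{equation}\label{eq:gap}
\lim_{R\to\infty}\limsup_{n\to\infty}\big(\tau_n(R)-\tau_n(L_n^2)\big)=0,\qquad
\tau_n(L_n)-\tau_n(L_n^2)\to0 .
\end{equation}

Suppose that there is no $\gamma$ as in the statement. We drop the index $n$. Up to exchanging the
components, and along a further subsequence,
\begin{equation}\label{eq:abs}
\A:=\A_u>0,\qquad\D_u\le o(\A).
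\end{equation}
Let $\T^*$ be the sum of $\T(\Sigma_i,\Sigma_j)$ over the isolated indices $i\ne j$ of which at least one
is remote. Since $\T(\Sigma_i,\Sigma_i)=0$ for remote $i$, \eqref{eq:D} reads
\begin{equation}\label{eq:split}
\D_u=\T^*+\sum_k\T_k(A_k,A_k)+2\T(\Sigma^*,\bS)+\sum_kP_k,
\end{equation}
where
\[
P_k=\T_k(D_k,D_k)+2\T_k(D_k,A_k)-\int_{D_k}(u-s)\,d\nu .
\]

\smallskip\noindent
\textsc{Step 2: the remote caps and the base.} If $i$ is remote and $x\in\V_j$ with $j\ne i$, then
$|x-x_i|\ge\rho_i/2\ge L/2$. The sum of $\rho_iE_i(x)$ over these $i$ is therefore at most $Ce^{-L/4}$. By
\eqref{eq:base} and \eqref{eq:A},
\begin{equation}\label{eq:remote}
\sum_{i\text{ remote}}\rho_i\int\bar u^3E_i\le Ce^{-L/4}\A+C\sum_{i\text{ remote}}e^{-1.1\rho_i}=o(\A).
\end{equation}
For remote $i$, we write $z_i-m'=(x-m')+(z_i-x)$ in $\T(\Sigma_i,\bS)$. The first part gives a
nonnegative contribution, by Lemma \ref{le:seg}. The second is $O(\rho_i\int\bar u^3E_i)$, by
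\eqref{eq:z}, Lemma \ref{le:decay} and \eqref{eq:E}. Hence
\begin{equation}\label{eq:step2}
\T(\Sigma^*,\bS)\ge-o(\A).
\end{equation}

\smallskip\noindent
\textsc{Step 3: the long chords.} Fix $k$. Chords grow as $s$ decreases, so up to a null set $D_k$ is the
subgraph of a function $h=h_k\le\bar u$. We claim that
\begin{equation}\label{eq:step3}
P_k\ge\frac14\int h_k^4-o(\A).
\end{equation}
Put $g=h^3=f_{D_k}$. Every chord in $D_k$ has two ends and length larger than $L^2$. So $\de_kg$ is a
measure and, by \eqref{eq:base},
\begin{equation}\label{eq:BV}
\int g\le C\A,\qquad\int|\de_kg|\le\frac2{L^2}\int g\le\frac{C\A}{L^2}.
\end{equation}
Let $M=\{\xi\in\bS:L<|I_k(\xi)|\le L^2\}$ and $S=A_k\setminus M$. By \eqref{eq:gap}, $\nu(M)=o(\A)$. All
the $k$-chords in $S$ have length at most $L$, including those of the non-remote caps.

Since $-(x\cdot e_k)\de_kG=G-\de_k\big((x\cdot e_k)G\big)$ and $g\le C$, \eqref{eq:BV} gives
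\[
\T_k(D_k,D_k)=\frac12\int g\,Gg+o(\A).
\]
The function $\Theta(x)=\int_S\big(x\cdot e_k-\zeta_k(\xi')\big)G(x-x')\,d\nu'$ is of class $C^1$, and
$|\Theta|\le CL$. By \eqref{eq:pos} and \eqref{eq:BV},
\[
2\T_k(D_k,A_k)\ge2\T_k(D_k,S)=\int g\,(Gf_S-\de_k\Theta)=\int g\,Gf_S+o(\A).
\]
Next, $u\le Gu^3=Gg+Gf_S+Gf_M+Gf_{\Sigma^*}$. Using $\nu(M)=o(\A)$ and \eqref{eq:remote},
\[
\int_{D_k}(u-s)\,d\nu=\int gu-\frac34\int h^4\le\int g\,Gg+\int g\,Gf_S-\frac34\int h^4+o(\A).
\]
Altogether $P_k\ge\frac34\int h^4-\frac12\int g\,Gg-o(\A)$, and \eqref{eq:step3} will follow from
\begin{equation}\label{eq:bulk}
\int g\,Gg\le\int h^4+o(\A).
\end{equation}

The inequality $-\Delta w+w\ge\bar u^3-Cb$ is satisfied by $w=u$ in $\RN$, and by the constant
$w=\sigma_i$ in $B_i$. Since $u<\sigma_i$ on $\de B_i$, it is satisfied weakly by $\bar u$ in $\RN$.
Hence $\bar u\ge Gg-Cb$. Let $\tilde h\ge h$ be the function whose subgraph is $D_k\cup M$. Then
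\[
\tilde h(x)\ge\min_{0\le t\le L}\bar u(x+te_k)\ge Gg(x)-\int_0^L|\de_kGg|(x+te_k)\,dt-Cb .
\]
We multiply by $g$ and integrate. By \eqref{eq:BV},
\[
\int g\,Gg\le\int h^3\tilde h+C(L^{-1}+b)\A .
\]
Finally $\int h^3(\tilde h-h)\le C\int(\tilde h^3-h^3)=C\nu(M)=o(\A)$. This proves \eqref{eq:bulk}.

\smallskip\noindent
\textsc{Step 4: choice of a crowded point.} The first two terms of \eqref{eq:split} are nonnegative, by
Lemma \ref{le:caps} and \eqref{eq:pos}. So \eqref{eq:abs}, \eqref{eq:step2} and \eqref{eq:step3} imply
\begin{equation}\label{eq:small}
\T^*+\sum_k\T_k(A_k,A_k)+\sum_k\int h_k^4=o(\A).
\end{equation}
The non-remote caps are contained in every $A_k$. Therefore \eqref{eq:pos}, Lemma \ref{le:caps} and
\eqref{eq:small} show that the pairs of isolated indices contribute only $o(\A)$ to $\A$. The other
pairs contribute at most $CZ$, where $Z$ is the number of crowded indices. Hence $0<\A\le CZ$ for large
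$n$.

For crowded $i$ and $R>0$, set
\begin{align*}
a(i)&=\sum_k\int_{A_k}\int_{A_k}e^{-|x-x_i|}\Lambda_k\big(I_k(\xi),I_k(\xi')\big)\,d\nu\,d\nu',\\
\ell(i,R)&=\sum_k\int_{\bS\cap\{|I_k|>R\}}e^{-|x-x_i|}\,s\,d\nu .
\end{align*}
Both are nonnegative. Note that $\int_{A_k}\int_{A_k}\Lambda_k\,d\nu\,d\nu'=2\T_k(A_k,A_k)$ and
$\int_{D_k}s\,d\nu=\frac34\int h_k^4$. So \eqref{eq:small} and \eqref{eq:gap} give
\[
\frac1Z\sum_ia(i)\to0,\qquad\lim_{R\to\infty}\limsup_{n\to\infty}\frac1Z\sum_i\ell(i,R)=0 .
\]
For $q=1,2,\dots$ choose $R_q$ for which this upper limit is less than $4^{-q}$. For each integer $p$ and
all large $n$, the mean of $p\,a(i)+\sum_{q=1}^p2^q\ell(i,R_q)$ over the crowded indices is less than
$2$. By a diagonal choice we find crowded indices $i_n$ such that
\begin{equation}\label{eq:root}
a(i_n)\to0,\qquad\limsup_{n\to\infty}\ell(i_n,R_q)\le2^{1-q}\quad\text{for every }q .
\end{equation}

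\smallskip\noindent
\textsc{Step 5: the limit.} Translate so that $x_{i_n}=0$. By Lemma \ref{le:bound}, a subsequence of
$u_n$ converges in $C^1_{\rm loc}$ to a bounded positive solution of $-\Delta w+w=w^3$ with
$|\n w|\le Cw$. Since $i_n$ is crowded,
\begin{equation}\label{eq:two}
w\ge1/2\ \text{ at two points whose distance is at least }R_0 .
\end{equation}
If $(x,s)$ belongs to a cap $\Sigma_j$ of $u_n$, then $j\ne i_n$, and so $\rho_j\le2|x|$. In that case the
chords of $(x,s)$ have length at most $2|x|$, and $j$ is not remote once $L_n>2|x|$.

Let $\xi$ be a point of the subgraph of $w$ whose $k$-chord is unbounded. The length of its $k$-chord for
$u_n$ tends to infinity, and hence $\xi\in\bS$ for large $n$. By \eqref{eq:root} and Fatou's lemma, these
points form a null set.

By Sard's theorem on each line, it follows that for almost every $\xi$ the $k$-chord for $w$ is bounded
and $\de_kw\ne0$ at its ends. For such $\xi$ the chords for $u_n$ converge to the chord for $w$, and
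$\xi\in A_k$ for large $n$. By \eqref{eq:root} and Fatou's lemma again,
$\Lambda_k(I_k(\xi),I_k(\xi'))=0$ for almost every pair of points in the subgraph of $w$. By Lemma
\ref{le:seg}, $\zeta_k$ is almost everywhere constant.

After a translation we may assume that this constant is $0$ for every $k$. Then, on almost every line
parallel to $e_k$ and for almost every $s>0$, the set $\{w>s\}$ is empty or a bounded symmetric interval.
So $w$ is even in each variable and nonincreasing in its absolute value. Moreover $w$ tends to $0$ along
almost every line parallel to $e_k$, and hence along all of them, because $|\n w|\le Cw$. Since
$w(x)\le w((x\cdot e_k)e_k)$ for every $k$, the function $w$ vanishes at infinity. It is therefore a
translate of $W$, and \eqref{eq:two} contradicts the choice of $R_0$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th1}]
In the variables of \eqref{eq:sys} the synchronized solution is $(k_1W,k_2W)$, with
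$k_i^2=(1+b_i)/(1-b_1b_2)$. If the theorem is false, there are solutions $(u_n,v_n)$, with $b_1,b_2>0$
and $b\to0$, none of which is a translate of it. By Theorems \ref{th:upper} and \ref{th:lower}, along a
subsequence,
\[
\gamma(\A_{u_n}+\A_{v_n})\le C\,b\,L_n^2e^{L_n}(\A_{u_n}+\A_{v_n}).
\]
Hence $\A_{u_n}=\A_{v_n}=0$ for large $n$, that is, $X$ and $Y$ are single points.

After a rigid motion, $u_n$ has its maximum at $0$ and $v_n$ at $d_ne_1$, with $d_n\ge0$. By Lemma
\ref{le:decay}, $u_n$ and $v_n(\cdot+d_ne_1)$ are bounded by $CE$. So both converge uniformly to $W$. Now
\[
u_n-W=G(u_n^3-W^3)-b_1G(u_nv_n^2).
\]
Here $|u_n^3-W^3|\le o(1)e^{-2|x|}$. Also $H*(Ev_n^2)\le CE$, by the first inequality of \eqref{eq:E},
because $v_n^2$ is bounded in $L^1\cap L^\infty$. Therefore
\begin{equation}\label{eq:ratio}
|u_n-W|+|\n(u_n-W)|\le o(1)\,W\quad\text{in }\RN,
\end{equation}
and the same holds for $v_n(\cdot+d_ne_1)$. Multiplying the first equation by $\n u_n$ and using
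$b_1\ne0$, we get
\begin{equation}\label{eq:force}
\int v_n^2\,\n(u_n^2)=0 .
\end{equation}
Let $\I(d)=\int W^2(x)W^2(x-de_1)\,dx$. By \eqref{eq:ratio} and \eqref{eq:force},
$\I'(d_n)=o(\I(d_n))$. On the other hand, for $d>0$,
\[
-\I'(d)=\int_{\{x\cdot e_1>0\}}\big(-\de_1W^2\big)(x)\,\big[W^2(x-de_1)-W^2(x+de_1)\big]\,dx,
\]
and the integrand is positive. For large $d$ the integrand is at least $cW^2(x)W^2(x-de_1)$ on the set
$\{x\cdot e_1\ge d/2,\ |x|\le2d\}$. This set carries the amount $\frac12\I(d)-O(e^{-4d})$ of the integral
$\I(d)$, and $\I(d)\ge cE(d)^2$. So $-\I'\ge c\,\I$ for large $d$. We conclude that $d_n\to0$.

Let $(\phi_n,\psi_n)$ be the pair $(u_n-k_1W,\,v_n-k_2W)\ne(0,0)$, normalized in $H^1\times H^1$. Then
\[
(-\Delta+1-3W^2)\phi_n=o(1)\phi_n+o(1)\psi_n,
\]
with coefficients tending to $0$ uniformly, and similarly for $\psi_n$. Along a subsequence
$(\phi_n,\psi_n)$ converges, strongly in $H^1$ and in $C^1_{\rm loc}$, to a nonzero pair
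$(p\cdot\n W,\,p'\cdot\n W)$. Since $\n\phi_n(0)=0$ and $D^2W(0)$ is invertible, $p=0$. The synchronized
solution also satisfies \eqref{eq:force}. Subtracting the two identities, normalizing and passing to the
limit, we get
\[
\int(p'\cdot\n W^2)\,\n W^2=0 .
\]
Hence $p'=0$ as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{th1} we may suppose that $a_1:=\sqrt{\lambda_1}\le a_2:=\sqrt{\lambda_2}$, and that
$a_1<a_2$ or $N=1$. Constants now depend on $\lambda_i,\mu_i$. Put $U=a_1\mu_1^{-1/2}W(a_1\cdot)$ and
$V=a_2\mu_2^{-1/2}W(a_2\cdot)$. On the pairs in $H^1\times H^1$ which are even in each variable, consider
\[
f(u,v)=\frac12\int\big(|\n u|^2+|\n v|^2+\lambda_1u^2+\lambda_2v^2+|\beta|u^2v^2\big)
-\frac14\int\big(\mu_1u_+^4+\mu_2v_+^4\big).
\]
By the maximum principle, its critical points with both components nonzero solve \eqref{P}. For small
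$|\beta|$ the implicit function theorem gives one near $(U,V)$.

For a second one we use the finite dimensional reduction (see \cite{AM}) around the curve
$Z_d=(U,V_++V_-)$, where $V_\pm=V(\cdot\mp de_1)$ and $d\ge d_0$. Set
\[
\alpha(d)=\mu_2\int V_+^3V_-,\qquad\eta(d)=\int U^2V_+^2 .
\]
By \eqref{eq:E}, $\alpha$ is comparable with $E(2a_2d)$ and $V_+V_-\le C\alpha$. Hence
$\|\n f(Z_d)\|\le C(\alpha+|\beta|\sqrt\eta)$.

If $d_0$ is large and $|\beta|$ is small, $D^2f(Z_d)$ is uniformly invertible on $(\de_dZ_d)^\perp$.
Otherwise there is a normalized sequence on which it degenerates, with $d\to\infty$ and $\beta\to0$. The
weak limits of its first component around $0$, and of its second around $\pm de_1$, are combinations of
derivatives of $U$ and of $V$. They vanish by evenness and orthogonality, and then the sequence tends to
zero in norm, which is absurd.

The reduction thus yields corrections $w_d$, with $\|w_d\|\le C(\alpha+|\beta|\sqrt\eta)$, such that the
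critical points of the $C^1$ function $\mathcal F(d)=f(Z_d+w_d)$ on $(d_0,\infty)$ give critical points of
$f$. With $c_\infty=f(U,0)+2f(0,V)$, we have
\[
\mathcal F(d)=c_\infty-\alpha-\frac{3\mu_2}2\int V_+^2V_-^2+|\beta|\eta+|\beta|\int U^2V_+V_-
+O(\alpha^2+\beta^2\eta).
\]
Therefore, for $d_0$ large and $|\beta|$ small,
\[
\tfrac12|\beta|\eta-2\alpha\le\mathcal F-c_\infty\le2|\beta|\eta-\tfrac12\alpha\qquad\text{on }[d_0,\infty).
\]
Now $\eta/\alpha\to\infty$ as $d\to\infty$. If $a_1<a_2$, this follows from $\eta\ge cE(a_1d)^2$. If
$a_1=a_2$ and $N=1$, it follows from $\eta\ge c\,d\,e^{-2a_1d}$. So $\mathcal F(d)>c_\infty$ for large $d$,
and $\mathcal F(d)\to c_\infty$, while $\mathcal F(d_0)<c_\infty$ if $|\beta|$ is small. Hence $\mathcal F$
has an interior maximum. The corresponding solution is close to some $Z_d$, so it is not a translate of
the first one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
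Suppose that $|Q_\eps-Q'_\eps|/\eps$ is bounded along a subsequence. The pairs
$(u_\eps,v_\eps)(Q_\eps+\eps\,\cdot)$ are bounded in $H^1$. By subcritical elliptic regularity, a
subsequence converges in $C^2_{\rm loc}(\R^3)$ to a nonnegative $H^1$ solution of the system frozen at
$Q_0$, and this solution vanishes at infinity. Since $\beta<0$, we have $J_2u_\eps^2\ge J_1$ at $Q_\eps$
and $K_2v_\eps^2\ge K_1$ at $Q'_\eps$. So both limit components are nonzero, and hence positive. By Theorem
\ref{th1} the limit is a translate of \eqref{eq:sync}. As $W$ has only one critical point, the
translation is zero and $|Q_\eps-Q'_\eps|/\eps\to0$.

Under the last assumption, the comparison principle gives $u_\eps+v_\eps\le Ce^{-c|x-Q_\eps|/\eps}$ near
$Q_0$. We multiply the equations by $\n u_\eps$ and $\n v_\eps$, add them, and integrate over a small
fixed ball $B$ centered at $Q_0$. This gives
\[
\int_B\Big[2(u_\eps^2+v_\eps^2)\n J_1-u_\eps^4\,\n J_2-v_\eps^4\,\n K_2\Big]=O(e^{-c/\eps}).
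\]
We divide by $\eps^3$, let $\eps\to0$ and use the identity $\int W^4=4\int W^2$, valid in $\R^3$. At $Q_0$
we obtain
\[
\tfrac12J_1^{-1/2}(\kappa_1^2+\kappa_2^2)\n J_1-J_1^{1/2}\big(\kappa_1^4\,\n J_2+\kappa_2^4\,\n K_2\big)=0 .
\]
Since $\Gamma_\beta=J_1^{1/2}(\kappa_1^2+\kappa_2^2)$ and $\de_{\mu_i}(\kappa_1^2+\kappa_2^2)=-\kappa_i^4$,
the left hand side is $\n\Gamma_\beta(Q_0)$.
\end{proof}

\end{document}
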